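\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amstext,amsfonts,amssymb}

\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}

\newtheorem{thm}{\bf Theorem}[section]
\newtheorem{lemma}[thm]{\bf Lemma}
\newtheorem{prop}[thm]{\bf Proposition}
\newtheorem{cor}[thm]{\bf Corollary}
\theoremstyle{definition}
\newtheorem*{defi}{\bf Definition}

\title[Iterated positive linear operations]{Iterated positive parts of linear operations\\ on sets of positive upper density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Stewart, Tijdeman and Ruzsa, the iterated positive difference sets of a set of positive upper density become stationary. Hegyv\'ari, Hennecart and Plagne asked what happens for other linear operations restricted to the nonnegative integers. We answer this question for primitive linear forms in any number of variables. We determine which forms make every such set ultimately periodic, and which of them produce only finitely many sets. For compositions with bounded coefficients, we find the time needed up to an additive constant.
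\end{abstract}

\maketitle

\section{\bf Introduction}

By a {\em form} we mean an expression $\varphi=c_1x_1+\cdots+c_sx_s$ with $s\ge2$ nonzero integer coefficients. Its {\em weight} is $|\varphi|=|c_1|+\cdots+|c_s|$, and it is {\em primitive} if $\gcd(c_1,\dots,c_s)=1$. It acts on the subsets $X$ of any abelian group by
$$
\varphi(X)=\{c_1x_1+\cdots+c_sx_s\mid x_1,\dots,x_s\in X\}.
$$
On the subsets of $\N=\{0,1,2,\dots\}$ it also defines the {\em restricted operation}
$$
\varphi^+(X)=\varphi(X)\cap\N .
$$

For $\varphi=x-y$ this is the positive difference set. Suppose that $A\subset\N$ has upper density
$$
\alpha=\overline d(A)=\limsup_{n\to\infty}\frac{|A\cap[1,n]|}{n}>0 .
$$
Stewart and Tijdeman \cite{ST} proved that the iterated positive difference sets of $A$ are eventually equal to a fixed arithmetic progression. Ruzsa \cite{R} showed that $2+\log_2(\alpha^{-1}-1)$ steps suffice when $\alpha\le1/2$.

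Hegyv\'ari, Hennecart and Plagne \cite{HHP} considered compositions of the operations $X\mapsto a_jX-b_jX$, with $a_j,b_j$ coprime and at most $L$, but without the restriction to $\N$. They proved that the iterates are periodic after $O(\log\alpha^{-1}+L)$ steps and that only finitely many of them are distinct. The restricted operations are the true analogue of the positive difference set. Their stability is left as an open problem in the last remark of \cite{HHP}, and we know of no later work on it.

We solve this problem here, for any number of variables. The answer differs from the unrestricted one. For $\varphi=ax-by$ with $a,b$ coprime and positive, it reads as follows.
\begin{itemize}
\item If $a<b$, there is a set of positive upper density none of whose iterates is ultimately periodic.
\item If $a\ge b$, every set of upper density $\alpha>0$ becomes ultimately periodic after $\log\alpha^{-1}/\log(a+b)+O_{a,b}(1)$ steps, and this is optimal.
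\item Every set of positive upper density has only finitely many distinct iterates if and only if $b=1$.
\end{itemize}

As in \cite{HHP}, we write $nX=\{nx\mid x\in X\}$ for a dilate and $Xn=X+\cdots+X$ for an $n$-fold sumset. The distance from $z$ to the nearest integer is $\|z\|$. A set $P\subset\Z$ is {\em periodic} modulo $m$ if $P+m=P$. A subset of $\N$ is {\em ultimately periodic} modulo $m$ if it differs from such a $P\cap\N$ by finitely many elements.

\section{\bf A preliminary discussion and plan of the paper}

A composition $\Phi=\varphi_k\circ\cdots\circ\varphi_1$ of unrestricted operations is again given by a form. Its coefficients are the products of one coefficient from each $\varphi_j$, and its weight is $|\varphi_1|\cdots|\varphi_k|$. It satisfies
\begin{equation}\label{distrib}
\Phi(X+Y)=\Phi(X)+\Phi(Y),\qquad \Phi(cX)=c\Phi(X).
\end{equation}
The proof in \cite{HHP} rests on rearranging the terms of $\Phi$. This cannot be done for restricted operations, since every intermediate value has to be nonnegative. Three examples show what may happen.

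First take $\varphi=x-2y$ and a set made of short, widely separated blocks. An element can only be combined with elements of earlier blocks, so the blocks never merge.

Next take $\varphi=3x-2y$ and $A=2\N\cup\{1\}$. The largest odd element of the $k$-th iterate is $3^k$. The iterates are therefore pairwise distinct, although $A$ is as regular as one could wish.

Finally, apply the same operation to $\{0,1\}$. All nonzero elements of the iterates are odd, so an exact cancellation $3u=2u'\neq0$ never occurs. Thus one cannot hope to find inside the iterates a dilate of $A-A$, or one of the zero-sum combinations studied by Bergelson and Ruzsa \cite{BR}, by a formal identity. Nevertheless this form does make every dense set ultimately periodic.

In Section \ref{S3} we define the two relevant classes of forms and prove the negative results. Section \ref{S4} collects some tools. In Section \ref{S5} we prove a covering theorem for compositions of forms in cyclic groups, which is responsible for the optimal time. The main result, Theorem \ref{main}, is stated and proved in Section \ref{S6}.

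\section{\bf Composition of restricted operations and stability}\label{S3}

From now on every form that is applied in its restricted version has at least one positive coefficient, since otherwise $\varphi^+(X)\subset\{0\}$. Given forms $\varphi_1,\varphi_2,\dots$ and $A\subset\N$, we put
$$
A_0=A,\qquad A_k=\varphi_k^+(A_{k-1}),\qquad W_k=|\varphi_1|\cdots|\varphi_k|.
$$
If $A$ is infinite, so is every $A_k$. We call the sequence $(A_k)$ {\em stable} if it has only finitely many distinct terms.

\begin{defi}
A primitive form with coefficients of both signs is {\em admissible} if it has at least two positive coefficients, or if it has a single positive coefficient $a$ and some negative coefficient $-b$ with $b\le a$. An admissible form is {\em regular} if it has at least two positive coefficients, or if its negative coefficients have greatest common divisor $1$.
\end{defi}

Thus a primitive form $ax-by$ is admissible when $a\ge b$, and regular when $b=1$.

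We begin with a lower bound for the time. The example is the one used in \cite[Theorem 3.1]{HHP}.

\begin{prop}\label{bohr}
If $0<\alpha<1/W_k$, there is a set $A$ of density $\alpha$ such that $A_k$ is not ultimately periodic.
\end{prop}

\begin{proof}
Let $\theta$ be irrational and $A=\{n\in\N\mid\|\theta n\|<\alpha/2\}$. Every $n\in A_k$ satisfies $\|\theta n\|<W_k\alpha/2<1/2$. By equidistribution, the infinite set $A_k$ contains no infinite arithmetic progression.
\end{proof}

\begin{thm}\label{negative}
Let $\varphi_j=\varphi$ for all $j$, where $\varphi$ is primitive.

{\rm(i)} If $\varphi$ is not admissible, there is a set $A$ of positive upper density such that no $A_k$ is ultimately periodic and the $A_k$ are pairwise distinct.

{\rm(ii)} If $\varphi$ is admissible but not regular, there is a set $A$ of density at least $1/2$ such that the $A_k$ are pairwise distinct.
\end{thm}

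\begin{proof}
(i) Let $p$ be the sum of the positive coefficients. If there are negative coefficients, let $b$ be the least of their absolute values. In that case $p$ is the only positive coefficient and $p<b$, and we choose $\delta>0$ with $(1+\delta)p<b$. Otherwise take $\delta=1$. Put $t_i=\lfloor(1+\delta)i!\rfloor$ and
$$
A=\{0\}\cup\bigcup_{i\ge1}\big([i!,t_i]\cap\N\big).
$$
Then $\overline d(A)\ge\delta/(1+\delta)$, and $A_k$ contains $0$ and every $p^kt_i$.

We claim that, for fixed $k$, the set $A_k$ lies in the union of a finite set and the intervals $[i!/2,p^kt_i]$. This is clear if all coefficients are positive. Otherwise we show by induction that the intervals $[(1-o(1))p^ki!,p^kt_i]$ will do. Consider an element $pu-\sum b_lu_l\ge0$ of $A_{k+1}$, with $u$ in the $i$-th interval and $i$ large. Then $u_l\le(1+\delta)p^{k+1}i!/b$, which is to the left of that interval. Hence $u_l=O((i-1)!)$, and the claim follows.

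So $A_k$ is infinite with unbounded gaps, and is not ultimately periodic. If $p\ge2$ and $l>k$, then $p^lt_i\in A_l\setminus A_k$ for large $i$. If $p=1$, then $A_k\subset A_{k+1}$. Equality would make $A_k$ closed under subtracting $by$ within $\N$, for a fixed positive $y\in A_k$. Being infinite, $A_k$ would then have bounded gaps, which is false.

(ii) Let $a$ be the positive coefficient and $d\ge2$ the greatest common divisor of the negative ones. Then $a\ge d$ and $\gcd(a,d)=1$. Take $A=\N\setminus\{1+d,1+2d,\dots\}$. By induction, $A_k$ contains $0$, it meets every class modulo $d$ other than that of $a^k$ in an infinite set, and its largest element in the class of $a^k$ is $a^k$. Hence $A_k$ determines $k$.
\end{proof}

\section{\bf Additive tools}\label{S4}

We fix an integer $L\ge2$. The letter $C$ denotes positive constants depending only on $L$, not necessarily the same at each occurrence.

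For $Y\subset\Z/n\Z$ and a real interval $J$, let $Y|_J$ be the set of integers of $J$ whose residue lies in $Y$. We call this a {\em window}. It has {\em modulus} $n$, {\em density} $|Y|/n$ and {\em relative length} $|J|/n$.

\begin{lemma}\label{window}
There is a positive integer $D=D(L)$ such that the following hold for primitive forms of weight at most $L$.

{\rm(i)} If $v-u\ge2Dn$, then $\varphi(Y|_{[u,v]})\supset\varphi(Y)|_J$, where $J$ is the image under $\varphi$ of the real interval $[u+Dn,v-Dn]$. The length of $J$ is $|\varphi|(v-u-2Dn)$.

{\rm(ii)} If $\varphi$ has coefficients of both signs and $X\subset\N$ contains all large elements of a periodic set $P$, then $\varphi^+(X)\supset\varphi(P)\cap\N$.

{\rm(iii)} If $\Phi$ is a composition of such forms and has weight $W$, then $\Phi(\{0,1,\dots,4D+1\})$ contains $W+1$ consecutive integers.
\end{lemma}

\begin{proof}
Let $y\in\Z^s$ and $\xi\in\R^s$ satisfy $\varphi(\xi)\in\varphi(y)+n\Z$. Round $\xi$ to a point $x'\in y+n\Z^s$ with errors at most $n$. Then $\varphi(\xi-x')=hn$ for an integer $h$ with $|h|\le L$. By B\'ezout's theorem there is $z\in\Z^s$, bounded in terms of $L$, with $\varphi(z)=1$. The point $x=x'+hnz$ satisfies
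$$
x\in y+n\Z^s,\qquad\varphi(x)=\varphi(\xi),\qquad\max_i|x_i-\xi_i|\le Dn .
$$
This gives (i). It also gives (ii), because there $\xi$ can be chosen with all its coordinates arbitrarily large.

For (iii), apply (i) with $n=1$. The image of an interval of length at least $W+4D$ contains one of length at least $|\varphi|(W+2D)\ge|\varphi|W+4D$. Now use induction.
\end{proof}

The next lemma is the counting argument of \cite[Lemma 4.3]{HHP}. Primitivity is not needed for it.

\begin{lemma}\label{repeat}
Let $m\ge2$. There is $t\le C\log m$ such that, for every composition $\Phi$ of $t$ forms of weight at most $L$, some coefficient $c$ of $\Phi$ occurs at least $m$ times. In particular $\Phi(X)$ contains a translate of $cXm$ for every nonempty $X$, and $1\le|c|\le L^t$.
\end{lemma}

\begin{proof}
There are at least $2^t$ coefficients. Each is, up to sign, a product of $t$ integers from $[1,L]$, so they take at most $2(t+1)^L$ values.
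\end{proof}

We shall combine this with the following observation. If $\{0,n\}\subset B\subset[0,n]$, then
\begin{equation}\label{seed}
cB(w+1)\text{ contains a window of modulus $|c|n$ and relative length $w$}
\end{equation}
with $|B|-1$ residue classes. Indeed $B(w+1)\supset B+\{0,n,\dots,wn\}$.

We also use the following classical facts. For the first, see \cite[Chapter 5]{TV}. A short proof of the second is given in \cite[Section 3]{HHP}.

\begin{lemma}[Kneser]\label{kneser}
Let $S$ be a nonempty subset of a finite abelian group and let $K$ be the stabilizer of $Sm$. Then $|Sm|\ge m|S|-(m-1)|K|$.
\end{lemma}

\begin{lemma}\label{syndetic}
If $X\subset\N$ has positive upper density, then $X-X$ has bounded gaps. Consequently so has $(X-X)\cap m\Z$, for every $m\ge1$.
\end{lemma}

The consequence follows by restricting $X$ to a suitable class modulo $m$. Finally, we recall that any $m$ integers have a nonempty subfamily whose sum is divisible by $m$.

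\section{\bf A covering theorem for linear operations on a set of residues}\label{S5}

Bukh \cite{B} proved that a primitive form multiplies the size of a large finite set of integers by at least $|\varphi|-o(1)$. Plagne \cite{P} raised the corresponding question modulo a prime. Fiz Pontiveros \cite{F} obtained the analogous bound for $X+\lambda X$ at small densities, and showed that the behaviour is different at large densities; see also \cite{CL}. In a general cyclic group, a single form need not increase the size at all \cite[Proposition 5.3]{HHP}. We show that a composition nevertheless acts with its full weight, up to a constant factor.

\begin{thm}\label{cyclic}
There is an integer $M_0=M_0(L)$ with the following property. Let $Y$ be a nonempty subset of a finite cyclic group, and let $H$ be the subgroup generated by $Y-Y$. Let $\Phi$ be a composition of primitive forms of weight at most $L$. If $\Phi$ has weight $W\ge C|H|/|Y|$, then $\Phi(Y)$ contains a coset of $M_0H$.
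\end{thm}

We need two lemmas. The first extends \cite[Proposition 5.3 (ii)]{HHP} to any number of variables.

\begin{lemma}\label{size}
If $\gcd(c_1,\dots,c_s)=1$, where $s\ge1$, and $Y$ is a subset of a finite abelian group $G$, then $|c_1Y+\cdots+c_sY|\ge|Y|$.
\end{lemma}

\begin{proof}
Group the primary components of $G$ so that $G=G_1\oplus\cdots\oplus G_s$, with $c_i$ invertible on $G_i$. Let $Y_i$ be a largest subset of $Y$ whose elements have equal components in $G_1,\dots,G_{i-1}$ and distinct components in $G_i$. Then $|Y|\le\prod|Y_i|$. A sum $\sum c_iy_i$ with $y_i\in Y_i$ determines $y_1$ through its first component, then $y_2$ through its second, and so on. These sums are therefore distinct.
\end{proof}

The proof of the second lemma combines two familiar ideas. One is the greedy choice of translates of Erd\H os and Heilbronn \cite{EH}. The other, which goes back to Hal\'asz \cite{H}, is to apply an addition theorem to a set of frequencies.

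\begin{lemma}\label{fourier}
Let $G$ be a finite abelian group. Let $Y\subset G$ contain $0$, generate $G$ and have density $\alpha$. Let $X\subset G$ have density at least $\gamma\in(0,1/2]$, let $w\ge8$ be an integer, and put $h=\lceil\log_2\gamma^{-1}\rceil+2$. There is a set
$$
X'=X+\{0,j_1y_1\}+\cdots+\{0,j_ry_r\},
$$
with $r\le5\log\gamma^{-1}$, $1\le j_i\le w$ and $y_i\in Y$, such that $X'h$ has density at least $(2+32/(\alpha w))^{-1}$. If $w>32/\alpha$, then $X'h=G$.
\end{lemma}

\begin{proof}
We regard characters as homomorphisms $\chi:G\to\R/\Z$, and put $\widehat S(\chi)=|S|^{-1}\sum_{x\in S}e^{2\pi i\chi(x)}$. Thus $\sum_\chi|\widehat S(\chi)|^2=|G|/|S|$. Let
$$
\Lambda(w)=\{\chi\mid\|\chi(y)\|\le1/w\text{ for all }y\in Y\}.
$$
On $\Lambda(8)$ we have $|\widehat Y|\ge\cos(\pi/4)$, so $|\Lambda(8)|\le2/\alpha$. With $m=\lfloor w/8\rfloor$, the $m$-fold sumset of $\Lambda(w)$ contains $0$ and lies in $\Lambda(8)$. Hence so does its stabilizer. If all multiples of $\chi$ lie in $\Lambda(8)$, then $\chi$ vanishes on $Y$, and so $\chi=0$. The stabilizer is therefore trivial, and Lemma \ref{kneser} gives
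\begin{equation}\label{Lambda}
|\Lambda(w)|\le1+\frac{2}{\alpha m}\le1+\frac{32}{\alpha w}.
\end{equation}

Start from $X'=X$. As long as some $j\le w$ and $y\in Y$ satisfy $|(X'+jy)\setminus X'|>|X'|/4$, replace $X'$ by $X'+\{0,jy\}$. This stops after at most $5\log\gamma^{-1}$ steps.

Let $\chi\notin\Lambda(w)$. There is $y\in Y$ with $\|\chi(y)\|>1/w$, and hence $j\le w$ with $\|\chi(jy)\|\ge1/4$. Then
$$
\sqrt2\,|\widehat{X'}(\chi)|\le|1-e^{2\pi i\chi(jy)}|\,|\widehat{X'}(\chi)|\le\frac{2|(X'+jy)\setminus X'|}{|X'|}\le\frac12 .
$$
In particular $|\widehat{X'}(\chi)|\le1/2$. Applying the Cauchy--Schwarz inequality to the $h$-fold convolution, we get
$$
\frac{|G|}{|X'h|}\le\sum_\chi|\widehat{X'}(\chi)|^{2h}\le|\Lambda(w)|+\frac{4^{1-h}}{\gamma}\le2+\frac{32}{\alpha w}.
$$
If $w>32/\alpha$, then $\Lambda(w)=\{0\}$ by \eqref{Lambda}, and
$$
\sum_{\chi\neq0}|\widehat{X'}(\chi)|^h\le2^{2-h}(\gamma^{-1}-1)<1 .
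$$
By Fourier inversion the convolution is then positive everywhere.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cyclic}]
After a translation we may assume that $0\in Y$, and we work in $G=H$. Put $\alpha=|Y|/|G|$.

Suppose that a composition $\Phi'$ has weight $W'\ge8$ and that $X=\Phi'(Y)$ has density at least $\gamma\le1/2$. Let $h$ be as in Lemma \ref{fourier}, and put
$$
r=\lfloor5\log\gamma^{-1}\rfloor,\qquad m(\gamma)=h\big(1+r(4D+1)\big).
$$
For $y\in Y$, the sumset $Y(4D+1)$ contains $0,y,\dots,(4D+1)y$. By Lemma \ref{window} (iii), its image under $\Phi'$ contains a translate of $\{0,jy\}$ for each $j\le W'$. By \eqref{distrib}, the set $\Phi'(Ym(\gamma))$ thus contains a translate of the set $X'h$ of Lemma \ref{fourier}, with $w=W'$.

Now write $\Phi=\Phi'\circ\Phi''$, where $\Phi''$ consists of the first $t$ forms and $t$ is given by Lemma \ref{repeat} for $m(\gamma)$. If $\Phi'$ is as above, we obtain:
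\begin{equation}\label{step}
\Phi(Y)\text{ contains a translate of }cX'h,
\end{equation}
where both $|c|$ and $W/W'$ are at most $(\log(2/\gamma))^C$.

We claim that, for a sufficiently small $\beta_0=\beta_0(L)$ and all $0<\beta\le\beta_0$,
\begin{equation}\label{claim}
W\ge\beta^{1/2}/\alpha\quad\Longrightarrow\quad|\Phi(Y)|\ge\beta|G|.
\end{equation}
For $\beta\le\alpha$ this follows from Lemma \ref{size}. It is therefore enough to prove it for $\beta>\alpha$, assuming it for $\gamma=\beta^4$ and all compositions.

Put $\lambda=\log\beta^{-1}$. Since $W>\beta^{-1/2}$, the composition has more than $t$ factors when $\beta_0$ is small, and
$$
W'\ge\frac{\beta^{1/2}}{\alpha\lambda^{C}}\ge\max\Big(8,\frac{\gamma^{1/2}}{\alpha}\Big).
$$
So $\Phi'(Y)$ has density at least $\gamma$, and \eqref{step} applies. The set $X'h$ has density at least $\beta^{1/2}\lambda^{-C}$. In a cyclic group, multiplication by $c$ divides cardinalities by at most $|c|\le\lambda^C$. Hence $\Phi(Y)$ has density at least $\beta^{1/2}\lambda^{-2C}\ge\beta$. This proves \eqref{claim}.

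Finally, apply \eqref{step} with $\gamma=\beta_0$. Now $t$ and $|c|$ are bounded in terms of $L$. If $W\ge C/\alpha$, then $W'>32/\alpha$. So \eqref{claim} applies to $\Phi'$, and $X'h=G$. Thus $\Phi(Y)$ contains a coset of $cG$, and we take for $M_0$ a common multiple of the possible values of $c$.
\end{proof}

We shall often use the theorem in the following form. If $Y\subset\Z/n\Z$ has density at least $\alpha$ and $W\ge C/\alpha$, then
\begin{equation}\label{class}
\Phi(Y)|_{\R}\text{ contains a residue class modulo some }q\le M_0/\alpha .
\end{equation}
Indeed, $H$ has index at most $1/\alpha$.

\section{\bf Composition and stability for a set of positive upper density}\label{S6}

We can now state our main result.

\begin{thm}\label{main}
For every $L\ge2$ there are a constant $C$ and a positive integer $M$ with the following property. Let $\varphi_1,\varphi_2,\dots$ be admissible forms of weight at most $L$. Let $A\subset\N$ have upper density $\alpha>0$, and put $\Delta=\gcd(A-A)$.

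{\rm(i)} If $W_k\ge C/\alpha$, then $A_k$ is ultimately periodic modulo $M\Delta$.

{\rm(ii)} If moreover all the $\varphi_j$ are regular, then $A_k=P_k\cap\N$ for these $k$, where $P_k$ is periodic modulo $M\Delta$. The sequence $(A_k)$ is then stable, with at most $C/\alpha$ distinct terms.
\end{thm}

Together with Proposition \ref{bohr} and Theorem \ref{negative}, this gives the classification.

\begin{cor}\label{classification}
Let $\varphi$ be a primitive form with a positive coefficient, and iterate $\varphi^+$.

{\rm(i)} Every set of positive upper density becomes ultimately periodic if and only if $\varphi$ is admissible. In that case, the largest number of steps needed by a set of upper density $\alpha$ is
$$
\frac{\log\alpha^{-1}}{\log|\varphi|}+O_\varphi(1).
$$

{\rm(ii)} Every set of positive upper density has a stable sequence of iterates if and only if $\varphi$ is regular.
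\end{cor}

In the rest of this section we keep the hypotheses of Theorem \ref{main}. The word ``large'' refers to bounds that may depend on $A$ and on the forms. We say that $A_k$ {\em contains a class modulo $q$} if it contains $(r+q\Z)\cap\N$ for some $r$. By Lemma \ref{window} (ii), if $A_k$ contains all large elements of a residue class modulo $q$, then all later iterates contain a class modulo $q$. Since $2\le|\varphi_j|\le L$, a bounded number of additional steps only changes the constant in the condition $W_k\ge C/\alpha$.

The proof has three parts. We first find one class, then reduce its modulus, and finally deal with the remaining elements.

\begin{prop}\label{first}
There is $q\le C/\alpha$ such that $A_k$ contains a class modulo $q$ whenever $W_k\ge C/\alpha$.
\end{prop}

\begin{proof}
Let $k$ be the least index with $W_k\ge C_1/\alpha$, where $C_1$ is a sufficiently large constant depending on $L$. Let $p_j$ be the sum of the positive coefficients of $\varphi_j$, and $m_j$ the least absolute value of a negative one.

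By giving fixed values to some variables, we obtain the following for $x,y\in A_{j-1}$. Each of the numbers
\begin{equation}\label{moves}
p_jx+\kappa,\qquad cx+\kappa',\qquad p_jx-m_jy+\kappa''
\end{equation}
belongs to $A_j$ as soon as it is nonnegative. Here $c$ is any positive coefficient of $\varphi_j$, and the integers $\kappa,\kappa',\kappa''$ do not depend on $x,y$.

Put $t=\lceil\log_2L\rceil+2$. Let $D$ be the constant of Lemma \ref{window} for the weight bound $2L^t$, and let $w=(L+2)(D+1)$.

\medskip
{\em Case 1: $p_j=m_j$ for some $j\le k$.}

By \eqref{moves}, there are integers $p\ge1$ and $\kappa$ such that $p(x-y)+\kappa\in A_k$ whenever $x,y\in A$ and $x$, $y$, $x-y$ are large. By Lemma \ref{syndetic}, for each $m$ the set $A_k$ therefore contains an infinite set with bounded gaps lying in a single class modulo $m$.

We next find long progressions in $A_k$. For any $n_0$, infinitely many of the intervals $[ln_0,(l+1)n_0)$ contain more than $\alpha n_0/2$ elements of $A$, and some pattern occurs in infinitely many of them. So there are arbitrarily large $n$ and sets $B$ with $\{0,n\}\subset B\subset[0,n]$ and $|B|>\alpha n/2$, such that $A$ contains infinitely many translates of $B$.

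Suppose that $A_{j-1}$ contains infinitely many translates of a finite set $F$. Then $A_j$ contains infinitely many translates of $\varphi_j(F)$: use much more distant translates for the positive coefficients than for the negative ones. Hence $A_k$ contains a translate of $\varphi_k\circ\cdots\circ\varphi_1(B)$.

By Lemma \ref{repeat} and \eqref{seed}, a bounded number of these forms produce a window of modulus at least $n$, relative length $w$ and density at least $\alpha/C$. Since $w\ge4D$, Lemma \ref{window} (i) shows that the remaining forms keep the relative length at least $w$. By \eqref{class}, the final window contains a progression of difference $q\le C/\alpha$ whose length tends to infinity with $n$. One value of $q$ occurs for infinitely many $n$.

Let $a$ and $-b$ be a positive and a negative coefficient of $\varphi_{k+1}$, and fix the other variables. Let $x$ run over a subset of $A_k$ with bounded gaps lying in one class modulo $bq$. Let $y$ run over a progression in $A_k$ of difference $q$ that is long compared with these gaps. Then $ax-by$ takes all large values in a class modulo $bq$. So $A_{k+2}$ contains a class modulo $bq$.

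\medskip
{\em Case 2: $p_j\neq m_j$ for all $j\le k$.}

By admissibility, $p_j\ge2$ for all $j\le k$. We shall prove that there are arbitrarily large $n'$, each with an index $j\le C$, such that
\begin{equation}\label{goal}
A_j\supset Y|_{[n',wn']},\qquad Y\subset\Z/n'\Z,\quad|Y|\ge\alpha n'/C .
\end{equation}
Let us first see why this suffices. If $p_l\ge2$, the choice of $w$ ensures that $\varphi_l$ maps the real interval $[(D+1)n',(w-D)n']$ onto an interval containing $[0,wn']$. So Lemma \ref{window} (i) gives $A_k\supset\Phi(Y)|_{[0,wn']}$, where $\Phi=\varphi_k\circ\cdots\circ\varphi_{j+1}$. By \eqref{class}, $A_k$ contains all elements of $[0,n']$ in a class modulo some $q\le C/\alpha$. One such class occurs for infinitely many $n'$, and the proposition follows.

To prove \eqref{goal}, we group the first steps into blocks of $t$. For the block leading from $A_j$ to $A_{j+t}$, put $a=p_{j+1}\cdots p_{j+t}$. We claim that there is an integer $b$ with $1\le b<a$ such that
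\begin{equation}\label{block}
ax+\kappa\in A_{j+t},\qquad ax-by+\kappa'\in A_{j+t}
\end{equation}
for $x,y\in A_j$, whenever $x$, and in the second case also $y$ and $ax-by$, are large.

If $p_l>m_l$ for some step $l$ of the block, use the third move of \eqref{moves} at that step and the first move elsewhere. This gives $b=am_l/p_l$. Otherwise, by admissibility, every form of the block has two positive coefficients, so its least positive coefficient is at most $p_l/2$. During the first $t-1$ steps, multiply $x$ by $p_l$ and $y$ by this least coefficient, and combine them at the last step. This gives $b\le2^{1-t}La<a$, and the claim is proved.

Write $(a_l,b_l)$ for the pair of the $l$-th block, and $\theta=L^{-t}$. Then $a_l\le L^t$ and $b_l/a_l\le1-\theta$.

Fix a large $z\in A$. There are arbitrarily large $N\in A$ for which $B_0=A\cap[z,N]$ has more than $\alpha N/2$ elements. Put $n=N-z$. Below, $O(1)$ and $o(1)$ refer to $N\to\infty$. Let $i'$ be the number given by Lemma \ref{repeat} for $m=2w+1$ and the weight bound $2L^t$, and let $\varepsilon=\frac14(2L^t)^{-i'}$.

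\smallskip
{\em Step 1: a narrow copy of $B_0$.} Put $\tau_0=N$. By \eqref{block}, the set $A_{lt}$ contains a number $\tau_l$ and a set $B_l$ of the form
$$
\tau_l=a_l\tau_{l-1}+O(1),\qquad B_l=a_l\tau_{l-1}-b_lB_{l-1}+O(1),
$$
the last $O(1)$ being a single translation. By induction, $B_l$ lies within $O(1)$ of $[\theta\tau_l,\tau_l]$. Its diameter is $b_1\cdots b_ln\le(1-\theta)^l\tau_l+O(1)$.

Choose $i$, depending only on $L$, with $(1-\theta)^i\le\varepsilon\theta/2$. With $e=b_1\cdots b_i$ we then have
$$
B_i=u+eB,\qquad u/C\le en\le\varepsilon u,
$$
where $\{0,n\}\subset B\subset[0,n]$ and $|B|=|B_0|$.

\smallskip
{\em Step 2: a window.} Apply the forms $a_lx-b_ly$ of the next $i'$ blocks to $B_i$. At each stage, all the values obtained are within $u/4+O(1)$ of $u\prod(a_l-b_l)\ge u$. They are thus large, and \eqref{block} applies to all of them. By Lemma \ref{repeat} and \eqref{seed}, $A_{(i+i')t}$ contains a window of relative length $2w$ inside $[u/2,Cu]$. Its modulus is $n_1=|c|en$ with $|c|\le(2L^t)^{i'}$, and its density is at least $\alpha/C$. By the choice of $\varepsilon$, it lies in $[n_1,Cn_1]$.

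\smallskip
{\em Step 3: moving the window to the origin.} Suppose that the current set contains a window whose left endpoint is at least its modulus. Let $\ell>4D$ be its relative length, and $\mu$ its midpoint divided by its modulus. Write the pair of the next block as $(da',db')$ with $\gcd(a',b')=1$.

By Lemma \ref{window} (i) and Lemma \ref{size}, the second map in \eqref{block} produces a window whose modulus is $d$ times the old one. It has at least as many residue classes, and its parameters are
$$
\ell'=(a'+b')(\ell-2D),\qquad\mu'=(a'-b')\mu+o(1).
$$
Those of its elements that are at least its modulus are large, and so belong to the iterate at the end of the block.

We have $\ell'-4D\ge(a'+b')(\ell-4D)$ and $(a'+b')/(a'-b')\ge1+2\theta$. So the ratio $(\ell-4D)/\mu$, which is initially at least $1/C$, is multiplied by at least $1+\theta$ at each block. This ratio is less than $2$ as long as the left endpoint is positive. Hence, after a bounded number of blocks, the left endpoint falls below the modulus $n'$. The midpoint is still positive and the relative length is at least $2w$, so the window covers $[n',wn']$. Its density is still at least $\alpha/C$. This proves \eqref{goal}.
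\end{proof}

\begin{prop}\label{second}
There is an integer $M_1=M_1(L)$ such that $A_k$ contains a class modulo $M_1\Delta$ whenever $W_k\ge C/\alpha$.
\end{prop}

\begin{proof}
Let $q$ be given by Proposition \ref{first} and put $Q=L!\,q$. Let $R_j$ be the set of classes modulo $Q$ which contain infinitely many elements of $A_j$. By choosing the variables with positive coefficients much larger than the others, we see that
\begin{equation}\label{Rj}
R_j\supset\varphi_j(R_{j-1}).
\end{equation}
In the same way, if $-c$ is a negative coefficient of $\varphi_1$, then $R_1$ contains a translate of the image $Y$ of $-cA$ modulo $Q$. The group generated by $Y-Y$ is the image of $c\Delta\Z$, and it has at most $Q\le C/\alpha$ elements. By Theorem \ref{cyclic}, once $W_k\ge C/\alpha$, the set $R_k$ contains the image of a class $\rho+M_0c\Delta\Z$. We may also assume that $A_k\supset(r+q\Z)\cap\N$.

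Let $a$ and $-b$ be a positive and a negative coefficient of $\varphi_{k+1}$. Fix the other variables, and let $\kappa$ be their contribution. Consider any $n\ge0$ of the form $a\rho'-br+\kappa$ with $\rho'\in\rho+M_0c\Delta\Z$. Choose a large $x\in A_k$ with $x\equiv\rho'\pmod Q$. Then $y=r+a(x-\rho')/b$ is large and congruent to $r$ modulo $q$. So $y\in A_k$ and $n=ax-by+\kappa\in A_{k+1}$. We may take $M_1=M_0(L!)^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
An element of $A_{j+t}$ is represented by a tree of height $t$. The leaves carry elements of $A_j$. A node at level $l$ carries the value of $\varphi_{j+l}$ at its children, and the representation is {\em valid} if all these values are nonnegative. We call a leaf {\em positive} if all coefficients on its path to the root are positive. Increasing a positive leaf preserves validity.

\smallskip
(i) Put
$$
t=L^2M_1,\qquad M=M_1(L!)^t,\qquad q=M_1\Delta,\qquad m=M\Delta .
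$$
Let $j$ be such that $A_j\supset(f+q\Z)\cap\N$, as in Proposition \ref{second}. Like $A$, the set $A_j$ lies in a single class modulo $\Delta$. We shall prove that
\begin{equation}\label{semi}
x+m\N\subset A_{j+t}\qquad\text{for all large }x\in A_{j+t},
\end{equation}
which implies (i).

Take a valid representation of $x$. Some positive leaf has a value $x_0\ge x/L^t$. As $x$ is large, the class of $x_0$ modulo $m$ contains infinitely many elements of $A_j$. Call the path from this leaf to the root the {\em main path}. Let $a_1,\dots,a_t$ be its coefficients and $a$ their product.

For each level $l$, choose a negative coefficient $-b_l$ of $\varphi_{j+l}$. Leave the main path at level $l$ through this coefficient, and then descend through the same variables as the main path does. We arrive at a leaf whose value we denote by $y_l$. Its total coefficient is $-ab_l/a_l$, and it is a positive leaf of the subtree that hangs from the main path at level $l$.

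Some pair $(a_l,b_l)$ occurs for at least $M_1$ levels. The corresponding leaves have a common coefficient $-c$, and $cq$ divides $m$. The numbers $(y_l-f)/\Delta$ are integers, so there is a nonempty set $I$ of these levels with
$$
\sum_{l\in I}(y_l-f)\equiv0\pmod q .
$$

Let $x'\in x+m\N$. Choose $x_0'\in A_j$ congruent to $x_0$ modulo $m$ and sufficiently large. Then $(a(x_0'-x_0)-(x'-x))/c$ is a large multiple of $q$. So there are $y_l'\ge y_l$ in $f+q\Z$, for $l\in I$, such that
$$
c\sum_{l\in I}(y_l'-y_l)=a(x_0'-x_0)-(x'-x).
$$
Replace $x_0$ by $x_0'$ and $y_l$ by $y_l'$ for $l\in I$. The root takes the value $x'$.

It remains to check validity. No node off the main path decreases. Let $\delta_l$ be the change of the node of the main path at level $l$. Then $\delta_l=a_l\delta_{l-1}-b_l\eta_l$, where $\eta_l\ge0$ is the change at the root of the subtree containing $y_l$. Since $\delta_t=x'-x\ge0$, downward induction gives $\delta_l\ge0$ for all $l$. This proves \eqref{semi}.

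\smallskip
(ii) Take $j$ so large that (i) and Proposition \ref{second} hold from $A_j$ on. For $l\ge j$, let $Y_l$ be the image of $A_l$ modulo $m$, and $R_l\subset Y_l$ the set of classes containing infinitely many elements of $A_l$. We have $1\le|R_l|\le|Y_l|\le M$.

Suppose that $R_l=Y_l$. Then $A_l$ is contained in $P=A_l+m\Z$ and contains all large elements of $P$. By Lemma \ref{window} (ii), $A_{l+1}=\varphi_{l+1}(P)\cap\N$, and the same holds at all later steps. It is therefore enough to show that $R_l=Y_l$ for some $l\le j+2M+1$. We distinguish two cases according to the next $2M+1$ forms.

Suppose first that $M+1$ of them have coprime negative coefficients. By \eqref{Rj}, which holds for any modulus, and Lemma \ref{size}, the sequence $|R_l|$ is nondecreasing. Let $\varphi_l$ be one of these forms and $\psi$ its negative part. The variables of $\psi$ may take any values in $A_{l-1}$, provided the other variables are large. Hence $R_l$ contains a translate of $\psi(Y_{l-1})$, and $|R_l|\ge|Y_{l-1}|$ by Lemma \ref{size}. So either $R_{l-1}=Y_{l-1}$ or $|R_l|>|R_{l-1}|$. The latter cannot happen $M+1$ times.

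Otherwise, by regularity, at least $M$ of the forms have two positive coefficients. A tree representing an element $x\in A_{j+2M+1}$ then has at least $M$ positive leaves. Let $y_i$ be their values and $c_i>0$ their total coefficients. For some nonempty set $I$ we have $\sum_{i\in I}c_i(y_i-f)\equiv0\pmod m$. Replace these leaves by large elements of $f+m\Z$. We obtain arbitrarily large elements of $A_{j+2M+1}$ congruent to $x$ modulo $m$. Hence $R_{j+2M+1}=Y_{j+2M+1}$.

Finally, $P_k$ is periodic modulo $M\Delta$ and lies in one class modulo $\Delta$. There are at most $2^M\Delta\le2^M/\alpha$ such sets, and at most $\log_2(C/\alpha)+1$ earlier iterates.
\end{proof}

\section{\bf Concluding remarks}

\begin{enumerate}
\item The bound $C/\alpha$ for the number of distinct iterates has the right order. Take $\varphi=3x-y$ and $A=1+3^e\N$. Then $A_k=(2^k+3^e\Z)\cap\N$ for $k\ge1$. Since $2$ is a primitive root modulo $3^e$, there are $2/(3\alpha)$ distinct iterates.

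\item The weights cannot be allowed to be unbounded, even for regular forms. Take $\varphi_j=4^jx-y$ and $A=\N\cap\bigcup_i[i!,2\cdot i!]$, and put $a=4\cdot4^2\cdots4^k$. By induction, apart from a finite set, $A_k$ lies in the intervals
$$
\Big[\Big(1-2\sum_{j\le k}4^{-j}-o(1)\Big)a\,i!,\ 2a\,i!\Big].
$$
Since $2\sum_j4^{-j}<1$, no $A_k$ is ultimately periodic.

\item Let $p$ be a prime not dividing $M_0$, and let $Y\subset\Z/p\Z$ have at least two elements. Theorem \ref{cyclic} gives $\Phi(Y)=\Z/p\Z$ as soon as $W|Y|\ge Cp$. When $Y$ is an interval, this requires $W|Y|\ge p$. So for compositions of bounded forms, intervals are extremal up to a constant factor.

\item We have not tried to optimize the dependence of $C$ and $M$ on $L$. Nor does Theorem \ref{main} cover sequences in which admissible and non-admissible forms are mixed. It would be interesting to have a criterion for such sequences, and for sequences of unbounded weight.
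\end{enumerate}

\end{document}
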